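\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ol}{\overline}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\an}{\mathrm{an}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\vth}{\vartheta_{\varnothing}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Bor}{Bor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

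\title{Wonderful compactifications of Bruhat-Tits buildings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an adjoint semisimple group over a non-archimedean field. By a theorem of R\'emy, Thuillier and Werner for split groups, and of Chanfi in general, the maximal Satake-Berkovich compactification of the building of $G$ embeds in the analytification of the wonderful compactification of $G$. We give a short proof that does not assume the split case.

For a split group, the embedding is an explicit section of the projection from the big cell of the wonderful compactification to the big cell of the flag variety. For a general group, it takes Galois-fixed values over a splitting field, and therefore remains injective over the ground field.
\end{abstract}

\tableofcontents

\section*{Introduction}

The purpose of this article is to simplify the comparison between two compactifications attached to an adjoint semisimple group $G$ over a non-archimedean field $k$: one of its building, the other of the group itself. The building $\cB(G,k)$ of Bruhat and Tits \cite{BT1}, \cite{BT2} is a metric space covered by Euclidean spaces, its apartments, which $G(k)$ permutes transitively. It stands in for the symmetric space of a real Lie group, and it can be compactified in similar ways.

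Landvogt \cite{Lan} obtained a first compactification by glueing compactified apartments, and Werner \cite{Wer} placed it at the top of a finite family. Developing ideas of Berkovich \cite[Chapter 5]{Ber}, R\'emy, Thuillier and Werner \cite{RTW1}, \cite{RTW2} realised this family inside analytified flag varieties. We are concerned with its largest member $\ol\cB(G,k)$, which is the disjoint union of the buildings $\cB(P/R(P),k)$, for $P$ a parabolic $k$-subgroup.

The wonderful compactification $\ol G$ is due to De Concini and Procesi \cite{DCP}, and to Strickland \cite{Str} and De Concini and Springer \cite{DCS} in arbitrary characteristic. It is a projective $(G\times G)$-variety, with one orbit $X(\tau)$ for each type $\tau$ of parabolic subgroups. The link with buildings is a map $\Theta:\cB(G,k)\times\cB(G,k)\to G^{\an}$ defined in \cite{RTW1}. It was extended to the compactifications in \cite{RTW3} for split groups, and by Chanfi \cite{Cha} for all groups.

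The first section collects the classical facts that we need about $\ol G$. The second section proves the main theorem of \cite{Cha}, which reads as follows.

\begin{thm*}
Let $k$ be a non-archimedean field and $G$ an adjoint semisimple $k$-group, subject to the standing assumption of \cite[1.3.4]{RTW1}.
\begin{enumerate}
\item The map $\Theta$ extends to a continuous map
$$\ol\Theta:\cB(G,k)\times\ol\cB(G,k)\to\ol G^{\an}$$
such that $\ol\Theta(gx,hy)=h\,\ol\Theta(x,y)\,g^{-1}$ for $g,h\in G(k)$. Every partial map $\ol\Theta(x,\cdot)$ is a $G(k)$-equivariant embedding.
\item If $P$ is a parabolic $k$-subgroup of type $\tau$, then $\ol\Theta(x,y)\in X(\tau)^{\an}$ for all $x\in\cB(G,k)$ and $y\in\cB(P/R(P),k)$.
\item When $k$ is locally compact, $\ol\Theta(x,\cdot)$ maps $\ol\cB(G,k)$ homeomorphically onto the closure of $\Theta(x,\cB(G,k))$ in $\ol G^{\an}$.
\end{enumerate}
\end{thm*}

As in \cite[Corollary 14]{Cha}, an embedding is a continuous injection. Example \ref{ex} shows that, without local compactness, it need not be a homeomorphism onto its image.

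The known proof has two layers. In \cite{RTW3}, the map $\Theta$ is extended to partial compactifications of all apartments, these extensions are glued, and injectivity is deduced from a study of the boundary strata and of the fibrations of the orbits $X(\tau)$ over flag varieties. Taking this as input, \cite{Cha} descends the fibrations to $k$ in order to separate the strata, then separates the points of each stratum by computing seminorms on the relative big cell. We replace each layer by one observation.

For split $G$, the big cell of $\ol G$ projects onto the big cell $U$ of the flag variety. The whole building lies in $U^{\an}$, and $\Theta(x,\cdot)$ is the restriction of a section of this projection, given by a single formula on all of $U^{\an}$ (Proposition \ref{formula}). The formula provides the extension to the boundary, and the projection provides its injectivity (Proposition \ref{key}). For general $G$, the resulting map over a Galois splitting field $l$ sends $\cB(G,k)\times\ol\cB(G,k)$ to Galois-fixed points, and $\ol G_l^{\an}\to\ol G^{\an}$ is injective on such points (Proposition \ref{descent}). A reader who grants \cite{RTW3}, as \cite{Cha} does, needs only this second step, which is subsection \ref{general}.

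No result of \cite{RTW3} or \cite{Cha} is assumed, but we borrow from both. The use of the big cell of $\ol G$ and the computation on one apartment (Lemma \ref{apartment}) come from \cite[Section 2]{RTW3}. The definition of $\ol\Theta$ by projection from a splitting field and the deduction of point 3 are as in \cite{Cha}. Our formula involves the familiar radius function of the Berkovich affine line, with centres restricted to $k$. Discs with rational centres, as well as Galois descent for the groups attached to fixed points of the building, also appear in \cite[Section 2]{RTW4}. We do not discuss the independent result of \cite[Section 3]{Cha} on limits of fixed points.

\subsection*{Notations}

\begin{itemize}
\setlength\itemsep{0em}
\item $G$ is a connected adjoint semisimple group over a field $k$, and $S$ is a maximal split torus of $G$.
\item $\cF=\Bor(G)$ is the variety of Borel subgroups of $G$.
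\item For a parabolic subgroup $P$, we write $t(P)$ for its type, $R(P)$ for its radical and $\Bor(P)\subset\cF$ for the closed subvariety of Borel subgroups contained in $P$. This subvariety is isomorphic to $\Bor(P/R(P))$, and it determines $P$.
\item A non-archimedean field is complete for a non-trivial non-archimedean absolute value.
\item For a variety $Y$ over such a field, $Y^{\an}$ is its Berkovich analytification. It is Hausdorff, and compact if $Y$ is projective. The \emph{support} of $y\in Y^{\an}$ is the Zariski closure of its image in $Y$.
\item For a non-archimedean extension $K/k$, the natural projection is $\pr:Y_K^{\an}\to Y^{\an}$.
\end{itemize}

\section{Wonderful compactifications of adjoint groups}

This section contains no new result. It describes one affine chart of $\ol G$ in the split case, and recalls the definition of $\ol G$ in general.

\subsection{The big cell}\label{cell}

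Assume that $G$ is split. Choose a split maximal torus $T$ and opposite Borel subgroups $TU$ and $B^-=TU^-$. Let $\Phi^+$ and $\Phi^-$ be the sets of roots of $U$ and $U^-$, and $\Delta\subset\Phi^+$ the set of simple roots. A Chevalley system and an ordering of the roots identify $U$ and $U^-$ with affine spaces, with coordinates $(\xi_\alpha)_{\alpha\in\Phi^+}$ and $(\xi_\beta)_{\beta\in\Phi^-}$. For $\alpha\in\Delta$, the function $\xi_\alpha:U\to\mathbb G_a$ is a homomorphism. Since $G$ is adjoint, the simple roots identify $T$ with the open torus of $\Aff^\Delta$, whose coordinates we denote by $(\zeta_\alpha)_{\alpha\in\Delta}$. For $I\subset\Delta$, let $P_I\supset B^-$ be the parabolic subgroup whose Levi factor has simple roots $I$.

We use the following properties of $\ol G$; see \cite[Section 2]{Str}, \cite[Section 3]{DCS} or \cite[6.1]{BK}.
\begin{itemize}
\item It contains $G$ as a dense open subset, and it is a closed subvariety of a projective space on which $G\times G$ acts, extending the action $(g,h)\cdot z=gzh^{-1}$ on $G$.
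\item The multiplication $U\times T\times U^-\to G$ extends to an open immersion
$$\Omega=U\times\Aff^\Delta\times U^-\hookrightarrow\ol G.$$
\item The $(G\times G)$-orbits correspond to the subsets $I\subset\Delta$. The orbit attached to $I$ meets $\Omega$ in the locus where $\zeta_\alpha\neq0$ for $\alpha\in I$ and $\zeta_\alpha=0$ for $\alpha\notin I$. The stabiliser of a geometric point of this orbit projects onto a conjugate of $P_I$ in the first factor $G$.
\end{itemize}
The orbit attached to $I$ is denoted by $X(\tau)$, where $\tau=t(P_I)$. This labelling is intrinsic. It is the one for which $X(\tau)$ fibres over $\Par_\tau(G)\times\Par_{\tau^{\opp}}(G)$.

We regard $U$ as an open subset of $\cF$ through $u\mapsto uB^-u^{-1}$, and let $p:\Omega\to U\subset\cF$ be the first projection. On the dense open subset $UTU^-$, it is given by $z\mapsto zB^-z^{-1}$. Hence, for each $g\in G(k)$, we have the equality of morphisms
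\begin{equation}\label{p}
p(gz)=g\,p(z)\qquad\text{on }\Omega\cap g^{-1}\Omega .
\end{equation}

\subsection{Non-split groups}

For arbitrary $G$, the variety $\ol G$ is defined in \cite{Cha} as the closure of the $(G\times G)$-orbit of the diagonal in $\Hilb(\cF\times\cF)$. Its formation commutes with field extensions. Over an algebraically closed field, Brion \cite[Theorem 3]{Bri} proves that it is isomorphic to the variety above, by an isomorphism extending the identity of $G$. The graph of this isomorphism is the closure of the diagonal of $G$, so it is defined over any field $l$ that splits $G$.

All we shall use is that $\ol G$ is a projective $(G\times G)$-variety containing $G$, and that $\ol G_l$ is the wonderful compactification of $G_l$. If $l/k$ is Galois and $P$ is a parabolic $k$-subgroup of type $\tau$, the orbit $X(t(P_l))$ is Galois-stable because the labelling is intrinsic. It descends to the subvariety $X(\tau)$ of $\ol G$.

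\section{Embeddings of compactified buildings}

From now on, $k$ is a non-archimedean field. As in \cite{Cha}, we assume that the building of $G$ exists and is functorial with respect to field extensions in the sense of \cite[1.3.4]{RTW1}. This holds for instance if $G$ is quasi-split, or if $k$ is discretely valued with perfect residue field. The first two subsections are reminders, and the last two contain the proof.

\subsection{Reminders on Berkovich spaces}

If $Y$ is an affine variety, $Y^{\an}$ is the set of multiplicative seminorms $f\mapsto|f|(y)$ on $k[Y]$ that extend the absolute value of $k$, with the topology of pointwise convergence. For $y\in Y^{\an}$ and $r\in\RR_{\ge0}^n$, the formula
$$\sum_\nu f_\nu\xi^\nu\longmapsto\max_\nu|f_\nu|(y)\,r^\nu\qquad(f_\nu\in k[Y],\ 0^0=1)$$
defines a point of $(Y\times\Aff^n)^{\an}$, which depends continuously on $(y,r)$. We call it the \emph{Gauss point over $y$ with radii $r$}, or simply a \emph{Gauss point} if $Y=\Spec k$.

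If $G$ acts on a variety $Y$, the action $G(k)\times Y^{\an}\to Y^{\an}$ is continuous. Indeed, it factors through $(G\times Y)^{\an}$, and on affine charts $|\sum_i a_i(g)f_i|(y)$ is continuous in $(g,y)$.

\subsection{The maximal Satake-Berkovich compactification}\label{SB}

Let $A(S,k)$ be the apartment of $S$. Any two points of $\cB(G,k)$ lie in a $G(k)$-translate of $A(S,k)$. The stabiliser of a point is open and bounded in $G(k)$, and acts transitively on the apartments containing that point \cite[7.4]{BT1}, \cite{Tits}. We fix an invariant metric $d$ that is Euclidean on apartments, and write $x\mapsto x_K$ for the inclusion $\cB(G,k)\to\cB(G,K)$ attached to an extension $K/k$.

In \cite[Section 2]{RTW1}, a point $x$ of the building gives rise to the affinoid subgroup of $G^{\an}$ whose $K$-points form the stabiliser of $x_K$, and to its unique Shilov boundary point $\vartheta(x)$. One sets $\Theta(x,y)=\pr(g\,\vartheta(x_K))$, for any $K$ and $g\in G(K)$ such that $gx_K=y_K$. We need the following basic facts from \cite[Sections 2 and 3.4]{RTW1}.
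\begin{itemize}
\item[(a)] We have $\Theta(x,x)=\vartheta(x)$ and $\Theta(gx,hy)=h\,\Theta(x,y)\,g^{-1}$ for $g,h\in G(k)$.
\item[(b)] There is a $G(k)$-equivariant injection $\vth:\cB(G,k)\to\cF^{\an}$. If $B$ is any Borel $k$-subgroup, then $\vth(y)$ is the image of $\vartheta(y)$ under $g\mapsto gBg^{-1}$.
\item[(c)] We have $\Theta(x,y)=\pr\Theta(x_K,y_K)$ and $\vth(y)=\pr\vth(y_K)$.
\item[(d)] If $G$ is split and $o\in A(T,k)$ is the special point defined by the Chevalley system, then $\vartheta(o)$ is the Gauss point of $\Omega^{\an}$ with all radii equal to $1$ \cite[Proposition 2.6]{RTW1}.
\end{itemize}

We use $\vth$ to regard $\cB(G,k)$ as a subset of $\cF^{\an}$, and let $\ol A(S,k)$ be the closure of $A(S,k)$ in $\cF^{\an}$. By definition \cite[Definition 3.30]{RTW1},
$$\ol\cB(G,k)=G(k)\cdot\ol A(S,k)\subset\cF^{\an},$$
with the quotient topology of $G(k)\times\ol A(S,k)$. Thus $\cB(G,k)$ is dense in $\ol\cB(G,k)$, and a $G(k)$-equivariant map from $\ol\cB(G,k)$ to $\cF^{\an}$ or $\ol G^{\an}$ is continuous as soon as it is continuous on $\ol A(S,k)$. The stratum $\cB(P/R(P),k)$ is the image in $\Bor(P)^{\an}$ of the map $\vth$ of the adjoint group $P/R(P)$ \cite[Theorem 4.1]{RTW1}.

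On the first factor of $\cB(G,k)\times\ol\cB(G,k)$ we use the metric topology. The quotient topology of $G(k)\times A(S,k)$ is finer, so the theorem will hold for it as well.

\subsection{The split case}\label{split}

In this subsection $G$ is split, and we use the notation of subsection \ref{cell}. We abbreviate $\cB=\cB(G,k)$, $\ol\cB=\ol\cB(G,k)$ and $A=A(T,k)$. Taking $o$ as origin, we identify $A$ with $\Hom(X^*(T),\RR_{>0})$, in such a way that $\langle\chi,x\rangle=|\chi(s)|$ when $x_K=s\,o_K$ with $s\in T(K)$.

\subsubsection*{One apartment}

\begin{lem}[{cf.\ \cite[Lemma 2.2]{RTW3}}]\label{apartment}
For $x,y\in A$, the point $\Theta(x,y)$ is the Gauss point of $\Omega^{\an}$ with radii
$$|\xi_\alpha|=\langle\alpha,y\rangle\ \ (\alpha\in\Phi^+),\qquad
|\zeta_\alpha|=\frac{\langle\alpha,y\rangle}{\langle\alpha,x\rangle}\ \ (\alpha\in\Delta),\qquad
|\xi_\beta|=\langle\beta,x\rangle\ \ (\beta\in\Phi^-).$$
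As a point of $\cF^{\an}$, $y$ is the Gauss point of $U^{\an}$ with radii $\langle\alpha,y\rangle$.
\end{lem}

\begin{proof}
By (c), we may extend $k$ and assume that $x=so$ and $y=s'o$ with $s,s'\in T(k)$. Then $\Theta(x,y)=s'\vartheta(o)s^{-1}$. For $(u,a,v)\in U\times T\times U^-$, we have
$$s'(uav)s^{-1}=(s'us'^{-1})(s'as^{-1})(svs^{-1}),$$
so the first claim follows from (d). The second holds because $\vth(y)=p(\Theta(y,y))$.
\end{proof}

Let $C\subset A$ be the Weyl cone defined by $\langle\alpha,y\rangle\le1$ for $\alpha\in\Delta$. For $r\in[0,1]^\Delta$, let $y_r\in U^{\an}$ be the Gauss point whose radius at the positive root $\sum_{\alpha\in\Delta}n_\alpha\alpha$ is $\prod_\alpha r_\alpha^{n_\alpha}$. The map $r\mapsto y_r$ is continuous and sends $(0,1]^\Delta$ onto $C$. The closure of $C$ in $\cF^{\an}$ is therefore
$$\ol C=\{y_r : r\in[0,1]^\Delta\}\subset U^{\an}.$$
Since $A$ is a finite union of $G(k)$-translates of $C$, its closure is a finite union of translates of $\ol C$. In particular, $\cB=G(k)\cdot C$ and $\ol\cB=G(k)\cdot\ol C$.

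\subsubsection*{A global formula}

For $\alpha\in\Delta$ and any $y\in U^{\an}$, set
$$\rho_\alpha(y)=\inf_{c\in k}|\xi_\alpha-c|(y).$$
For $x\in A$, let $\sigma_x(y)\in\Omega^{\an}$ be the Gauss point over $y$ with radii
\begin{equation}\label{sigma}
|\zeta_\alpha|=\frac{\rho_\alpha(y)}{\langle\alpha,x\rangle}\ \ (\alpha\in\Delta),\qquad
|\xi_\beta|=\langle\beta,x\rangle\ \ (\beta\in\Phi^-).
\end{equation}
By construction, $\sigma_x:U^{\an}\to\Omega^{\an}$ is a set-theoretic section of $p$.

\begin{prop}\label{formula}
We have $\cB\subset U^{\an}$, and $\Theta(x,y)=\sigma_x(y)$ for all $x\in A$ and $y\in\cB$.
\end{prop}

\begin{proof}
At a Gauss point, $|\xi_\alpha-c|=\max(|\xi_\alpha|,|c|)$, so that $\rho_\alpha=|\xi_\alpha|$. For $y\in A$, the formula is therefore Lemma \ref{apartment}. Now let $u\in U(k)$. For $\alpha\in\Delta$, left translation by $u$ adds the constant $\xi_\alpha(u)\in k$ to $\xi_\alpha$, hence preserves $\rho_\alpha$. As $u$ acts on $\Omega$ through the first factor only, we get $\sigma_x(uy)=u\,\sigma_x(y)$. Both sides of the formula are thus $U(k)$-equivariant, and $\cB=U(k)\cdot A$ by the Iwasawa decomposition \cite[7.3.1]{BT1}.
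\end{proof}

The section $\sigma_x$ need not be continuous on all of $U^{\an}$, but the following is enough.

\begin{lem}\label{radius}
For each $g\in G(k)$, the map $\sigma_x$ is continuous on $g\ol C\cap U^{\an}$.
\end{lem}

\begin{proof}
It suffices to show that, on this set, $\rho_\alpha$ is the minimum of finitely many of the continuous functions $|\xi_\alpha-c|$. Write the rational function $z\mapsto\xi_\alpha(gz)$ on $U$ as a quotient $F/H$ of coprime polynomials $F=\sum F_\nu\xi^\nu$ and $H=\sum H_\nu\xi^\nu$. Then $H$ has no zero on $U\cap g^{-1}U$. For the finitely many $\nu$ with $H_\nu\ne0$, set $c_\nu=F_\nu/H_\nu$.

Let $z\in\ol C$ be such that $gz\in U^{\an}$. Since $z$ is a Gauss point, there is a $\nu$ such that $|H_\nu\xi^\nu|(z)=|H|(z)>0$. For every $c\in k$, we then have
$$|\xi_\alpha-c|(gz)=\frac{|F-cH|(z)}{|H|(z)}\ge\frac{|(F_\nu-cH_\nu)\xi^\nu|(z)}{|H_\nu\xi^\nu|(z)}=|c_\nu-c|.$$
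The ultrametric inequality gives $|\xi_\alpha-c_\nu|(gz)\le|\xi_\alpha-c|(gz)$, so the infimum defining $\rho_\alpha(gz)$ is attained at $c_\nu$.
\end{proof}

\subsubsection*{Construction of the embedding}

\begin{prop}\label{key}
For every $x\in\cB$, the map $\Theta(x,\cdot)$ has a unique continuous extension $\ol\Theta(x,\cdot):\ol\cB\to\ol G^{\an}$. This extension is injective, and $\ol\Theta(gx,hy)=h\,\ol\Theta(x,y)\,g^{-1}$ for $g,h\in G(k)$. If $x\in A$ and $y\in\ol C$, then $\ol\Theta(x,y)=\sigma_x(y)$.
\end{prop}

\begin{proof}
Assume first that $x\in A$. We claim that, for $y,y'\in\ol C$ and $g\in G(k)$,
\begin{equation}\label{iff}
gy=y'\iff g\,\sigma_x(y)=\sigma_x(y').
\end{equation}
If the right-hand side holds, we apply $p$, and \eqref{p} gives $gy=y'$. Conversely, suppose that $gy=y'$. The set $\ol C\cap g^{-1}U^{\an}$ contains $y$, and it contains $C$ as a dense subset. On this set, the maps $z\mapsto g\,\sigma_x(z)$ and $z\mapsto\sigma_x(gz)$ are continuous by Lemma \ref{radius}. They agree on $C$ by Proposition \ref{formula} and (a), hence they agree at $y$. This proves \eqref{iff}.

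By \eqref{iff}, the rule $gy\mapsto g\,\sigma_x(y)$, for $g\in G(k)$ and $y\in\ol C$, is a well-defined and injective equivariant map $\ol\cB\to\ol G^{\an}$. It extends $\Theta(x,\cdot)$. It is continuous on each translate of $\ol C$, hence on $\ol A(T,k)$, hence on $\ol\cB$.

Any point of $\cB$ is of the form $gx$ with $x\in A$, and $\ol\Theta(x,\cdot)g^{-1}$ is a continuous injective extension of $\Theta(gx,\cdot)$. Uniqueness and the equivariance formula follow from the density of $\cB$ in $\ol\cB$.
\end{proof}

\subsubsection*{Continuity and boundary strata}

\begin{prop}\label{joint}
The map $\ol\Theta:\cB\times\ol\cB\to\ol G^{\an}$ is continuous.
\end{prop}

\begin{proof}
Embed $\ol G$ equivariantly in a projective space. We claim that, for each $n$, there is a constant $M_n$ with the following property. Let $x,x'\in\cB$ and $y\in\ol\cB$, and let $F,H$ be forms of degree $n$ such that $H$ does not vanish at $\ol\Theta(x,y)$. Then $H$ does not vanish at $\ol\Theta(x',y)$, and
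\begin{equation}\label{lip}
|F/H|(\ol\Theta(x',y))\le e^{M_nd(x,x')}\,|F/H|(\ol\Theta(x,y)).
\end{equation}
By equivariance, we may assume that $x,x'\in A$ and $y\in\ol C$, so that we are comparing the Gauss points $\sigma_x(y)$ and $\sigma_{x'}(y)$. By \eqref{sigma}, their radii differ by positive factors whose logarithms are bounded by a fixed multiple of $d(x,x')$. After trivialising $\mathcal O(1)$ on the affine space $\Omega$, the forms of degree $n$ become polynomials whose degree is bounded in terms of $n$. The claim follows by comparing monomials.

Now let $(x_i,y_i)$ be a net converging to $(x,y)$, and $L$ a linear form that does not vanish at $\ol\Theta(x,y)$. By Proposition \ref{key}, $\ol\Theta(x,y_i)$ tends to $\ol\Theta(x,y)$. So it eventually lies in the affine chart $\{L\neq0\}$, and by the claim so does $\ol\Theta(x_i,y_i)$. Any regular function on this chart is of the form $f=F/L^n$. By \eqref{lip}, applied in both directions, $|f|(\ol\Theta(x_i,y_i))$ and $|f|(\ol\Theta(x,y_i))$ differ by a factor tending to $1$. Hence both tend to $|f|(\ol\Theta(x,y))$.
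\end{proof}

\begin{prop}\label{strata}
Let $P$ be a parabolic subgroup. If $y\in\ol\cB$ has support $\Bor(P)$, then $\ol\Theta(x,y)\in X(t(P))^{\an}$ for all $x\in\cB$.
\end{prop}

\begin{proof}
By equivariance, we may assume that $x\in A$ and $y=y_r$. Let $I=\{\alpha\in\Delta: r_\alpha\ne0\}$. The radius of $y_r$ at a positive root is non-zero exactly when this root is a combination of elements of $I$. So $y_r$ lies over the generic point of $U\cap P_I$, which is the big cell of $\Bor(P_I)$, and therefore $P=P_I$. Since $\rho_\alpha(y_r)=r_\alpha$, the coordinate $\zeta_\alpha$ vanishes at $\sigma_x(y_r)$ exactly when $\alpha\notin I$. This means that $\sigma_x(y_r)\in X(t(P_I))^{\an}$.
\end{proof}

\subsection{The general case}\label{general}

We no longer assume that $G$ is split. Its building is related to that of a splitting field as follows; see \cite[2.6]{Tits}, \cite[1.3]{RTW1} or \cite[Introduction]{RTW4}. There are a finite Galois extension $l/k$, with group $\Gamma$, and a split maximal torus $T\supset S_l$ of $G_l$, such that the $G(k)$-equivariant inclusion $x\mapsto x_l$ sends $\cB(G,k)$ into $\cB(G,l)^\Gamma$ and restricts to an affine map $A(S,k)\to A(T,l)$. In particular, it is Lipschitz. We do not need its image to be all of $\cB(G,l)^\Gamma$, so wild ramification plays no role.

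Over $l$, the maps $\Theta$ and $\vth$ commute with $\Gamma$, by transport of structure. This can also be read from Lemma \ref{apartment}. Indeed, any two points lie in the apartment of some split maximal torus. An element of $\Gamma$ carries this torus with a Chevalley system to another such pair. It carries points of the first apartment to points of the second with the same coordinates, and Gauss points to Gauss points with the same radii.

\subsubsection*{Descent of the embedding}

\begin{lem}\label{fixed}
For any projective $k$-variety $Y$, the map $\pr:Y_l^{\an}\to Y^{\an}$ restricts to a homeomorphism from $(Y_l^{\an})^\Gamma$ onto a closed subset of $Y^{\an}$.
\end{lem}

\begin{proof}
The fibre over a point with completed residue field $\mathcal H$ is $\Spec(\mathcal H\otimes_kl)$, on which $\Gamma$ acts transitively (cf.\ \cite[1.3]{Ber}). So a fixed point is alone in its fibre. The restriction is thus a continuous injection from a compact space to a Hausdorff space.
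\end{proof}

\begin{prop}\label{descent}
Points 1 and 2 of the theorem hold for $G$.
\end{prop}

\begin{proof}
We apply Lemma \ref{fixed} twice, first to $\cF$. The subset $\pr((\cF_l^{\an})^\Gamma)$ of $\cF^{\an}$ is closed, and it contains $\cB(G,k)$ by (c). Hence it contains $\ol\cB(G,k)$. On this subset, the inverse $y\mapsto y_l$ of $\pr$ is continuous and $G(k)$-equivariant, and it extends the inclusion of buildings. It therefore maps $\ol A(S,k)$ into $\ol A(T,l)$, and defines an injection $\ol\cB(G,k)\to\ol\cB(G,l)$. This injection is continuous, being induced by the continuous map $G(k)\times\ol A(S,k)\to G(l)\times\ol A(T,l)$.

Let $\ol\Theta_l$ be the map constructed in subsection \ref{split} for $G_l$, and set
$$\ol\Theta(x,y)=\pr\ol\Theta_l(x_l,y_l).$$
This map extends $\Theta$ by (c). It is equivariant and continuous by Propositions \ref{key} and \ref{joint}. If $y\in\cB(G,k)$, the point $\ol\Theta_l(x_l,y_l)=\Theta(x_l,y_l)$ is fixed by $\Gamma$, because $x_l$ and $y_l$ are. By density, $\ol\Theta_l(x_l,y_l)$ is fixed for every $y\in\ol\cB(G,k)$. Now $\ol\Theta_l(x_l,\cdot)$ is injective, and $\pr$ is injective on fixed points by Lemma \ref{fixed} applied to $\ol G$. So $\ol\Theta(x,\cdot)$ is injective, which proves point 1.

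Let $P$ be a parabolic $k$-subgroup of type $\tau$, and $y\in\cB(P/R(P),k)$. By (c) and Lemma \ref{apartment} applied to $P/R(P)$ over a splitting field, $y$ is the projection of a Gauss point with non-zero radii in a big cell of $\Bor(P)$. Its support is thus $\Bor(P)$. As this variety is geometrically irreducible, $y_l$ has support $\Bor(P_l)$. Proposition \ref{strata} gives $\ol\Theta_l(x_l,y_l)\in X(\tau)_l^{\an}$, and point 2 follows by projection.
\end{proof}

\subsubsection*{Local fields}

It remains to prove point 3.

\begin{cor}
Assume that $k$ is locally compact, and let $x\in\cB(G,k)$. Then $\ol\Theta(x,\cdot)$ maps $\ol\cB(G,k)$ homeomorphically onto the closure of $\Theta(x,\cB(G,k))$ in $\ol G^{\an}$.
\end{cor}

\begin{proof}
We recall why $\ol\cB(G,k)$ is compact (cf.\ \cite[Proposition 3.34]{RTW1}). It is Hausdorff, since it injects continuously into $\cF^{\an}$. The stabiliser $J\subset G(k)$ of a point of $A(S,k)$ is compact, and $J\cdot A(S,k)=\cB(G,k)$. So $J\cdot\ol A(S,k)$ is compact and dense, hence equal to $\ol\cB(G,k)$.

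The continuous injection $\ol\Theta(x,\cdot)$ is therefore a homeomorphism onto a closed subset of $\ol G^{\an}$, in which the image of $\cB(G,k)$ is dense.
\end{proof}

This completes the proof of the theorem. We end by showing that local compactness is needed for the continuity of the inverse map.

\begin{ex}\label{ex}
Let $G=\mathrm{PGL}_2$ over a discretely valued field with uniformiser $\varpi$ and infinite residue field, so that $U=\Aff^1$ and $\cB$ is a tree. Choose integral elements $c_n\in k$ with distinct residues, and real numbers $|\varpi|<r_n<1$ tending to $1$. Let $z_n\in\cB\subset U^{\an}$ be the point defined by the disc of centre $c_n$ and radius $r_n$. Then $z_n\to o$ in $U^{\an}$ and $\rho_\alpha(z_n)=r_n\to1$, so that $\Theta(o,z_n)\to\Theta(o,o)$ by Proposition \ref{formula}.

However, the $z_n$ lie in the interiors of distinct edges issuing from $o$. They are all fixed by one open subgroup of $G(k)$, and each compactified apartment contains at most two of them. They therefore form a closed subset of $\ol\cB$ for the quotient topology, and do not converge to $o$ in $\ol\cB$.
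\end{ex}

\end{document}
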